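\documentclass[prl,amsmath,amssymb]{revtex4}
\newcommand{\ba}[1]{\langle #1\rangle_{\rm b}}
\newcommand{\vex}{v_{\rm ex}}
\newcommand{\gE}{\gamma_{\rm E}}

\begin{document}

\title{Exact Tunneling Conductivity of Composites with Slender Fibrous Fillers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conductivity of nanotube and nanofiber composites is usually estimated by the
critical path method, which gives an exponential dependence on filler content but
leaves the pre-factor free. We obtain the conductivity with no adjustable parameter
for isotropic dispersions of impenetrable rods in the limit of large aspect-ratio.
We prove that it is fixed by a recursion on a random tree, for any ratio of the
critical distance $\delta_c$ to the tunneling length $\xi$. For
$\beta=2\delta_c/\xi\gg1$ the recursion is solved by a gamma distribution and gives
$\sigma\simeq(2e^{\gE}/9\pi)(g_0/\delta_c)\,e^{-\beta}/(\beta+3)^2$, where $g_0$ is the
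contact conductance and $\gE$ is Euler's constant. The pre-factor thus grows as the
cube of the filler volume fraction, which changes how $\xi$ should be extracted from
experiments.
\end{abstract}
\maketitle

Polymers loaded with carbon nanotubes or nanofibers conduct electricity at filler
contents well below one percent \cite{Bauhofer}. To design such materials one needs
the conductivity $\sigma$ in terms of the volume fraction $\phi$, the length $L$ and
diameter $d$ of the fillers, and the conductance of their junctions. For two fillers
separated by a polymer gap $\delta_{ij}$, the latter has the tunneling form
\begin{equation}
\label{g}
g_{ij}=g_0\exp(-2\delta_{ij}/\xi).
\end{equation}

The resulting resistor network is commonly treated by the critical path (CP) method
\cite{AHL}, which retains only the smallest distance $\delta_c$ at which the fillers
percolate. Ambrosetti \emph{et al.} \cite{Source} found in this way
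\begin{equation}
\label{CP}
\sigma\simeq\sigma_0\exp(-2\delta_c/\xi),\qquad \delta_c=\gamma d^2/(L\phi),
\end{equation}
with a fitted constant $\sigma_0$, and with $\gamma=0.4$ for spheroids and $0.6$ for
spherocylinders taken from simulations. The form of the exponent appears also in
Ref.~\cite{Hu}. Excluded volume arguments give the slender rod values $\gamma=1/3$ and
$1/2$ \cite{Ambrosetti2010,Kyrylyuk}, and later work has refined the CP estimate for
polydispersity, finite aspect-ratio, and alignment \cite{Refine}.

None of these refinements determines $\sigma_0$. Scaling arguments for lattices suggest
$\sigma_0\propto(\xi/\delta_c)^y$, with $y\simeq0.9$ in three dimensions and $y=2$ in
six, but give no amplitude \cite{Tyc}. The two-site effective medium approximation
yields twice the CP exponent \cite{Nigro}, and mean-field theories \cite{Volkov} require
many well conducting contacts per rod. For the simpler problem of bond percolation,
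the conductivity exponent is known on trees \cite{Straley} and has recently been
established in high dimensions, with unspecified constants \cite{Gu}. To our knowledge,
no exact expression for $\sigma$ is available for a tunneling network of rods.

In this Letter we derive one for slender rods. We prove that the conductivity of the
three-dimensional dispersion converges to that of a random tree, and we solve the tree
problem in the CP regime, including the amplitude and its first correction.

We model the fillers as identical, perfectly conducting, impenetrable spheroids or
spherocylinders (rods, for short), with number density $\rho$ and mean excluded volume
$\vex$. Every pair is connected by Eq.~\eqref{g}. We treat two isotropic ensembles. In
random sequential addition (RSA), Poisson distributed trial rods of density $z$ arrive in
random order, and each is kept unless it overlaps a rod kept earlier. The second ensemble
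is the equilibrium fluid at activity $z$, for which we require $z\vex<1$. In both,
$ze^{-z\vex}\le\rho\le z$. We define
\begin{equation}
\delta_c=\frac{2}{\pi\rho L^2},\qquad \beta=\frac{2\delta_c}{\xi},
\end{equation}
which for $L\gg d$ agrees with Eq.~\eqref{CP} with $\gamma=1/3$ or $1/2$. By the slender
limit we mean $L/\delta_c\to\infty$ at fixed $\beta$ and $z\vex$. The product $\phi L/d$
then stays finite, so that the hard core is not negligible.

Our first result is that, for every $\beta>0$, the conductivity of the infinite sample
satisfies in the slender limit
\begin{equation}
\label{main}
\frac{\sigma\delta_c}{g_0}\to\frac{F(\beta)}{18\pi},\qquad
F(\beta)=\int_0^\infty\!dx\,
\Big\langle\frac{1}{e^{\beta x}+1/C+1/C'}\Big\rangle .
\end{equation}
Here $C$ and $C'$ are independent and have the distribution obtained by iterating, from
$C=\infty$, the recursion
\begin{equation}
\label{rec}
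C=\sum_{j}\frac{1}{e^{\beta x_j}+1/C_j},
\end{equation}
where the $x_j>0$ form a Poisson process of unit density and the $C_j$ are independent
copies of $C$. Our second result is that, for $\beta\to\infty$,
\begin{equation}
\label{Fasy}
F(\beta)=4e^{\gE}\,\frac{e^{-\beta}}{\beta^2}\Big[1-\frac6\beta+o(\beta^{-1})\Big],
\end{equation}
with $\gE=0.5772\ldots$. To the same accuracy, Eq.~\eqref{CP} is therefore replaced by
\begin{equation}
\label{final}
\sigma\simeq\frac{2e^{\gE}}{9\pi}\,\frac{g_0}{\delta_c}\,
\frac{\exp(-2\delta_c/\xi)}{(3+2\delta_c/\xi)^2}.
\end{equation}

To derive these results we set $L=g_0=1$. Then $\rho\to\infty$, while $\delta_c$, $d$,
$\xi$, and $\vex$ are of order $1/\rho$. The letter $c$ stands for positive constants,
which may change from one occurrence to the next. Rod $i$ has center $\mathbf r_i$ and
axis $\mathbf n_i$, and volumes of sets of rod positions are measured with
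$d^3r\,d^2n/4\pi$. Given a unit vector $\mathbf e$, let
$b_{ij}=\mathbf e\cdot(\mathbf r_j-\mathbf r_i)$ and $(\nabla f)_{ij}=f_j-f_i$. We write
$\ba{A}=\frac12\langle\sum_jA_{0j}\rangle$ for the mean bond sum per rod, $0$ being a
typical rod. For a connected, stationary, ergodic network with
$\ba{g(1+|\mathbf r_j-\mathbf r_0|^2)}<\infty$, the conductivity of a cube between two
electrodes converges at large size (for $\mathbf e$ along a principal axis) to
\cite{Faggionato}
\begin{equation}
\label{var}
\sigma=\rho\,\inf_f\ba{g\,(b+\nabla f)^2},
\end{equation}
where $f_i$ is any bounded function of the configuration seen from rod $i$. Since
$\rho=2/(\pi\delta_c)$, we must show that the infimum tends to $F/36$.

We start by identifying the network around a rod. If $\vartheta$ is the angle between two
axes, we can write \cite{Onsager}
\[
\mathbf r_j-\mathbf r_i=l\,\mathbf n_i-l'\mathbf n_j
+\zeta\,\frac{\mathbf n_i\times\mathbf n_j}{\sin\vartheta},\qquad
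d^3r_j=\sin\vartheta\,dl\,dl'd\zeta .
\]
Among neighbors, end contacts and nearly parallel rods have vanishing weight. For the
others $|l|,|l'|<1/2$, and the gap is $|\zeta|$ minus the two local radii, up to
$o(1/\rho)$. The mean of $\sin\vartheta$ is $\pi/4$ and $\zeta$ has two signs, so the
positions with reduced gap $x=\delta/\delta_c$ in $dx$ have volume $dx/\rho$. Two
non-parallel rods share only a volume $o(1/\rho)$ of neighboring positions, because a line
through a generic point of one passes near the other only for a band of directions of
width $O(1/\rho)$. Hence, if Poisson rods of density $z$ are linked when their axes are
within $c/\rho$, an exploration of finitely many steps from one or two rods meets no cycle
with probability tending to one. It produces independent branching processes.

The hard core only thins these processes. In RSA the fate of a trial rod is decided by
chains of successively overlapping, ever earlier trial rods, and the mean number of chains
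of length $k$ is at most $(z\vex)^k/k!$. The fluid is the stationary state of a process in
which trial rods arrive at rate $z$, are kept by the same rule, and disappear at unit
rate. The corresponding bound is $(z\vex)^k$ \cite{FFG}. Both ensembles are thus functions
of a Poisson process, hence ergodic, and each fate is decided within a number of steps
whose tail is small uniformly in $\rho$. As there are no cycles, rods joined by tunneling
bonds have disjoint chains. They are therefore kept independently, each with probability
$\rho/z$. The same branching process gives $\rho\vex=\ln(1+z\vex)$ for RSA and
$\rho\vex=z\vex e^{-\rho\vex}$ for the fluid. So RSA covers every value of $\phi L/d$, and
the fluid covers $\phi L/d<0.28$ in the case of spherocylinders.

It follows that the neighborhood of a typical rod converges in distribution to the Poisson
weighted infinite tree \cite{Aldous}. Each rod has offspring whose reduced gaps form a unit
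Poisson process, and $g=e^{-\beta x}$. The axes are isotropic, and each bond has its own
independent uniform variables $l,l'$. Given all the conductances, the $b$'s of distinct
bonds are thus uncorrelated, with mean zero and variance
$2\cdot\frac1{12}\cdot\frac13=\frac1{18}$. Two rods picked independently in a bounded
region see independent trees, so averages of bounded local quantities over the region
converge in probability. Finally, the $k$-rod densities are at most $z^k$, and the positions
with gap below $\delta$ have volume at most $c(\delta+d)(1+\delta)^2$. Bonds with large $x$
are therefore uniformly negligible, and the bond sums in Eq.~\eqref{var} are uniformly
integrable for uniformly bounded $f$. The tree inherits from stationarity the rule that, in
a mean sum over pairs, the two members may be exchanged \cite{Aldous}.

We can now solve Eq.~\eqref{var} on the tree. For a bond field $w_{ij}=-w_{ji}$, let
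\[
Qw=w+\tfrac12\nabla m,\qquad m_i=\sum\nolimits_jg_{ij}w_{ij}\Big/\sum\nolimits_jg_{ij}.
\]
Summation by parts and the Cauchy--Schwarz inequality show that $Q$ is self-adjoint with
$0\le Q\le1$. This holds both for the norm $\|w\|^2=\sum_{\rm bonds}gw^2$ on a given tree
and for the averaged norm $\ba{gw^2}$. Hence $Q^k$ converges strongly to the projector $\Pi$
on the fields with $m=0$, which obey Kirchhoff's current law. Moreover
$Q^kb=b+\nabla f_k$ with $f_k$ bounded. Let $1_e$ be a unit battery on bond $e$. Since the
$b$'s are uncorrelated, the exchange rule gives
$\ba{g(Q^kb)^2}=\frac1{18}\ba{\|Q^k1_e\|^2}$.

The limit $\|\Pi1_e\|^2$ is the minimum of $\|1_e+\nabla f\|^2$ over potentials of finite
support, that is, the power delivered by the battery when infinity is grounded. The circuit
consists of $e$ in series with its two subtrees, whose conductances $C,C'$ obey
Eq.~\eqref{rec}. The power is then $(1/g+1/C+1/C')^{-1}$, and the current $J=g\Pi b$
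satisfies
\begin{equation}
\label{J}
\sum\nolimits_jJ_{0j}=0,\qquad \ba{Jb}=\ba{J^2/g}=F/36 .
\end{equation}
Approximating $f_k$ by a bounded continuous function of finitely many generations, and using
it as a trial function in Eq.~\eqref{var}, we obtain $\limsup\sigma/\rho\le F/36$.

The opposite inequality requires more, since a locally tree-like network could still have
bottlenecks on large scales. Let $V_i=\mathbf e\cdot\mathbf r_i+f_i$ nearly minimize
Eq.~\eqref{var}, so that $\ba{g(\nabla V)^2}\le c$, and divide space into cubic cells $B$ of
side $1/100$. We shall construct cell potentials $W_B$, covariant under lattice
translations, with two properties:
\begin{itemize}
\item[(a)] The remainder $h_i=V_i-W_{B(i)}$ is tight: for a typical rod, the probability
that $|h_0|$ exceeds a large value is small uniformly as $\rho\to\infty$.
\item[(b)] The increment of $W$ between adjacent cells has a bounded moment of order $3/2$,
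and its mean is the increment of $\mathbf e\cdot\mathbf r$.
\end{itemize}
Granting this, take a subsequence along which the network, $h$, and the increments of $W$
converge jointly in distribution. Averages of local quantities over a cell become
deterministic, so in the limit the increments of $W$ are independent of the tree and of the
position of rod $0$ in its cell. This position is uniform and independent of the tree. By
(b), $\nabla W$ then has conditional mean $b$ given the tree, so that
$\ba{J\nabla W}=\ba{Jb}$ and $\ba{|J\nabla W|}<\infty$. By Fatou's lemma, the limit
$\nabla V=\nabla W+\nabla h$ has dissipation $E\le\liminf\sigma/\rho$ along the subsequence.
In particular $\ba{|J\nabla h|}<\infty$. Kirchhoff's law and the exchange rule give
$\ba{J\nabla h}=0$ when $h$ is truncated to a bounded interval, and dominated convergence
removes the truncation. Thus
\[
F/36=\ba{J\nabla V}\le(E\,F/36)^{1/2},
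\]
so that $E\ge F/36$, as required for Eq.~\eqref{main}.

To construct $W$ we show that any two large sets of nearby rods are bridged by many other
rods, in the spirit of the sprinkling and block arguments of percolation theory
\cite{Grimmett}. Let $Y$ be the set of trial rods for RSA, and the dispersion itself for the
fluid. Call a position \emph{free} if it overlaps no member of $Y$, and a member
\emph{isolated} if it overlaps no other one. Isolated members belong to the dispersion.
Inserting a rod at a free position multiplies the statistical weight by $z$, and no
insertion multiplies it by more. Given any configuration outside a region, $Y$ inside it is
therefore stochastically dominated by a Poisson process of density $z$ \cite{Georgii}. Two
rods are said to \emph{touch} if the distance between their axes lies in $[\Delta/2,\Delta]$,
where $\Delta=M\delta_c>2d$. Let $B^+$ be the union of $B$ and its $26$ neighbors, and let
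$G_\theta(B)$ be the following event:
\begin{quote}
Each cell of $B^+$ contains at least $c_0\rho$ isolated members. For any two disjoint sets
$S,T$ of $\theta\rho$ members in $B^+$, at least $\alpha\rho$ isolated members touch both $S$
and $T$.
\end{quote}
This event depends only on $Y$ within distance $3$ of $B$. We claim that there is $c_0>0$
such that, for each $\theta>0$ and suitable $\alpha>0$ and $M$, its probability tends to one
uniformly in the configuration beyond that distance. The proof has three steps, in which the
constants do not depend on $M$ and integer parts are ignored.

First, consider two rods in $B^+$, and a point on each axis within $1/5$ of the center. Let
the chord between the points have length $R<1/2$ and form angles $\vartheta,\vartheta'$ with
the axes. The lines near this chord have measure proportional to
$R^{-2}\sin\vartheta\sin\vartheta'\,dl\,dl'd\zeta\,d\zeta'$, where $\zeta,\zeta'$ are the
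signed distances from the two axes. Unless the rods are nearly parallel, the positions
touching both thus have volume at least $c\Delta^2$. Call a position \emph{usable} if it is
free and touches at most $c_1M$ members. For Poisson $Y$ and large $c_1$, this has probability
at least $e^{-z\vex}/2$. Generic pairs of positions are asymptotically independent, since they
share a volume $o(1/\rho)$ of neighbors. By Chebyshev's inequality, with probability tending
to one, all but $\theta^2\rho^2/2$ pairs of members of $B^+$ are touched by a usable volume at
least $c\Delta^2$. Adding rods can only spoil this property, so by domination it holds for
both ensembles. In the same way, each cell has free volume at least $c$, and at most $c\rho$
members lie within distance $3$ of $B$.

Second, given $S$ and $T$, draw $m=\rho/M$ rods from each, at random and with replacement. A
usable position that touches $n_S$ rods of $S$ and $n_T$ of $T$ touches both samples with
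probability at least
\[
(1-e^{-n_S/\theta M})(1-e^{-n_T/\theta M})\ge c\,n_Sn_T/M^2 .
\]
By the first step, the integral of $n_Sn_T$ over usable positions is at least
$c\rho^2\Delta^2$, which is of order $M^2$. So, for some pair of samples, the set $\Omega$ of
positions touching both has free volume at least $2\omega$, with $\omega>0$ independent of
$M$.

Third, choose $k=\alpha\rho$ with $k\vex\le\omega$ and $2k\le z\omega/e$. Let $P$ be the
probability that at most $c\rho$ members lie within distance $3$ of $B$ and that, for some pair
of samples, $\Omega$ has free volume at least $2\omega$ but contains fewer than $k$ isolated
members. In such a configuration we can insert $k$ rods successively at free positions of
$\Omega$, each having an available volume at least $\omega$. Afterwards $\Omega$ contains fewer
than $2k$ isolated members, the new ones among them. Each resulting configuration thus arises
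in at most $(cM)^{2m}(2k)^k$ ways, the first factor counting the pairs of samples. Comparing
statistical weights, by the Georgii--Nguyen--Zessin identity \cite{GNZ}, gives
\[
P\,(z\omega)^k\le(cM)^{2m}(2k)^k,\qquad
P\le\exp\!\big[\rho\,(2M^{-1}\ln(cM)-\alpha)\big].
\]
For large $M$ this vanishes as $\rho\to\infty$. The same argument, with $\Omega$ a cell and no
samples, provides $c_0$ and completes the proof of the claim.

Now let $E_B=\rho^{-1}\sum_{i\in B^+}\sum_jg_{ij}(V_i-V_j)^2$, which has bounded mean. Suppose
that $G_\theta(B)$ holds and that $V$ is higher by at least $\Delta V$ on $S$ than on $T$. Each
bridging rod then dissipates at least $e^{-\beta M}(\Delta V)^2/2$, so that
\begin{equation}
\label{drop}
(\Delta V)^2\le c_\theta E_B .
\end{equation}
Let $\mu_B$ be the median of $V$ in $B$, and take $\theta\le c_0/2$. By Eq.~\eqref{drop}, fewer
than $2\theta\rho$ rods of $B$ have $|V_i-\mu_B|>(c_\theta E_B)^{1/2}$. As $\theta$ is arbitrary,
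$V_i-\mu_{B(i)}$ is tight.

Call $B$ good if $G_{c_0/2}(B)$ holds, and bad otherwise. Equation~\eqref{drop} gives
$|\mu_B-\mu_{B'}|\le cE_B^{1/2}$ for good $B$ and adjacent $B'$. Any $k$ cells at mutual
distances above $7$ are all bad with probability at most $\epsilon^k$, where $\epsilon\to0$. By
the Peierls argument, the sizes of bad clusters have uniformly exponential tails. Put
$W_B=\mu_{\hat B}$, where $\hat B$ is the nearest good cell not enclosed by a bad cluster. Since
$\hat B=B$ with probability tending to one, (a) follows.

The outer boundary of a finite bad cluster is connected \cite{Timar} and consists of good cells.
For adjacent $B,B'$ we can therefore join $\hat B$ to $\hat B'$ by a good path, going around the
bad clusters met by a shortest lattice path. It stays within a distance $R$ of $B$ that has
uniformly exponential tails. Summing along it and using H\"older's inequality,
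\[
\langle|W_B-W_{B'}|^{3/2}\rangle^{2/3}\le
c\sum\nolimits_{B''}\langle E_{B''}\rangle^{1/2}\,{\rm Prob}(R\ge|B''-B|)^{1/6}\le c .
\]
The difference between $W_B$ and the value of $\mathbf e\cdot\mathbf r$ at the center of $B$ is
stationary and integrable, which fixes the mean increment. This proves (b), and with it
Eq.~\eqref{main}.

We turn to the evaluation of $F$, and from here on the constants $c$ do not depend on $\beta$. As
in Stinchcombe's treatment of the Bethe lattice \cite{Stinchcombe}, we use the Laplace transform,
$u(s)=1-\langle e^{-sC}\rangle$. A series resistance $r$ turns $1-e^{-sC}$ into
$1-e^{-sC/(1+rC)}$. This is the action of the positive operator
\[
(P_ru)(s)=\int_0^\infty\frac{\sqrt{ss'}}{r}\,e^{-(s+s')/r}
I_1\Big(\frac{2\sqrt{ss'}}{r}\Big)u(s')\frac{ds'}{s'},
\]
where $I_1$ is a modified Bessel function. The operator is symmetric with respect to $ds/s$, and
satisfies $P_r1\le1$ and $\partial_rP_ru=P_r(su'')$. Equations \eqref{rec} and \eqref{main} become
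\begin{equation}
\label{fix}
-\ln(1-u)=Ku\equiv\frac1\beta\int_1^\infty\!\frac{dr}{r}P_ru,\qquad
F=\int_0^\infty\!u'(Ku)'ds=\int_0^\infty\!\frac{u'^2}{1-u}ds .
\end{equation}

We compare $u$ with the transform of a gamma distribution,
\[
v_a=1-e^{-p},\qquad p=a\ell,\qquad\ell=\ln(1+t),\qquad t=\kappa s .
\]
Write the gamma variable as $\kappa(q+y)$, and its series combination with $r$ as $\kappa q$. Then
$r=y/[\kappa q(q+y)]$, and
\begin{equation}
\label{master}
\beta Kv_a=\frac1{\Gamma(a)}\iint_{y>\kappa q(q+y)}
(1-e^{-tq})(q+y)^ae^{-q-y}\frac{dq\,dy}{qy}.
\end{equation}
Split $(q+y)^a$ into $q^a$ and a positive remainder. In the first part use
$0\le\int_Y^\infty e^{-y}dy/y+\gE+\ln Y\le Y$, valid for any number $Y>0$. This leads to the two
functions
\begin{align}
\Phi_a(\kappa)&=-\int_0^\infty\!(1-e^{-tq})\frac{q^{a-1}e^{-q}}{\Gamma(a)}
[\gE+\ln(\kappa q^2)]\,dq=\lambda v_a+\frac2a(v_a-pe^{-p}),\nonumber\\
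D_a&=\int_0^1\frac{1-\tau^a}{\tau(1-\tau)}\,v_a(\tau t)\,d\tau ,\nonumber
\end{align}
where $\lambda(\kappa)=-\ln\kappa-\gE-2\psi(1+a)$ and $\psi$ is the digamma function. The function
$D_a$ is the integral of the remainder over all $q,y>0$. Define $\kappa'$ by
$\kappa=\kappa'/(1+\sqrt{\kappa'})$. The domain in Eq.~\eqref{master} is contained in $y>\kappa q^2$.
It contains $y>\kappa'q^2$ when $\kappa'q^2<1$, and for larger $q$ the contribution to
$\Phi_a(\kappa')$ is negative. Hence
\begin{equation}
\label{two}
\Phi_a(\kappa')\le\beta Kv_a\le\Phi_a(\kappa)+D_a+\kappa(a+1)(a+2)p .
\end{equation}
Also, $\beta Kv_a-\Phi_a(\kappa)\to D_a$ as $\kappa\to0$ at fixed $t$ and $a$.

For a lower bound on $u$, take $a=4/\beta$ and $\lambda(\kappa')=\beta$. Since
$v_a-pe^{-p}=\sum_{k\ge2}v_a^k/[k(k-1)]$ and $2^{k-2}\ge k-1$, comparing the series term by term gives
$K(v_a/2)\ge-\ln(1-v_a/2)$. The map $u\mapsto1-e^{-Ku}$ preserves order, and $u$ is the limit of its
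iterates from $1$. Therefore $u\ge v_a/2$.

For an upper bound we estimate $D_a$. Its part with $d\tau/(1-\tau)$ is at most $\pi^2ap/6$. In the part
with $d\tau/\tau$, put $\tau=e^{-\eta}$ and use
\[
\ln(1+te^{-\eta})\le\max(\ell-\eta,0)+(1-e^{-\ell})e^{-|\ell-\eta|}.
\]
The first term contributes $H/a$, where $H=p-2v_a+pe^{-p}\ge0$. The second contributes at most
$a^2(1-e^{-\ell})(2\ell+e^{-\ell})\le2ap$. Thus $D_a\le H/a+4ap$. Now take
$\lambda(\kappa)=2/a=\beta-9/\beta$, so that $\Phi_a(\kappa)=2(p-H)/a$. For large $\beta$,
Eq.~\eqref{two} gives $Kv_a\le p$.

This implies $u\le v_a$. Indeed $u\le\min(1,s/\beta)$, so $\Lambda=\sup u/v_a$ is finite. If $\Lambda>1$,
then $u\le1-(1-v_a)^\Lambda\equiv\Lambda v_a-\varphi$, with $\varphi(s)$ positive and increasing. Hence
$u/v_a\le\Lambda-\varphi(1)$ for $s\ge1$. For $s\le1$, the kernel of $P_r$ shows that
$K\varphi\ge\epsilon p$ for some $0<\epsilon<\Lambda-1$. There $Ku\le(\Lambda-\epsilon)p$, and so
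$u\le(\Lambda-\epsilon)v_a$. This contradicts the definition of $\Lambda$.

In both bounds $\kappa=\kappa_c[1+O(1/\beta)]$, with $\kappa_c=e^{\gE-\beta}$. Setting from now on
$t=\kappa_cs$ and $U=\beta u=2\ell+w$, we have therefore
\begin{equation}
\label{w}
|w|\le\frac{c(\ell+\ell^2)}{\beta},\qquad U\le c\ell,\qquad \frac1{1-u}\le c(1+t)^{3/\beta}.
\end{equation}
To leading order, $C$ is thus gamma distributed with shape $2/\beta$ and scale $e^{\gE-\beta}$.

The first correction follows by projecting Eq.~\eqref{fix} on $\chi=v_2-v_1=t/(1+t)^2$. From $D_1=\ell$ and
$D_2=\ell+2v_1$ we find
\[
\Phi_2+D_2-\Phi_1-D_1=(\beta-2+2\ell)\chi .
\]
In the variable $t$ one has $\beta K=\int_{\kappa_c}^\infty P_r\,dr/r$. By the limit stated after
Eq.~\eqref{two},
\[
\beta K\chi=(\beta-2+2\ell)\chi-\int_0^{\kappa_c}(P_r\chi-\chi)\frac{dr}{r}.
\]
Because $|t\chi''|\le4\chi$ and $\int P_r\chi\,dt/t\le1$, the last term has norm at most $4\kappa_c$ in
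$L^1(dt/t)$. Let a bar denote the average with weight $\chi\,dt/t=e^{-\ell}d\ell$, so that
$\overline{\ell^k}=k!$. Averaging Eq.~\eqref{fix}, and using the symmetry of $K$ and Eq.~\eqref{w}, we get
\[
\tfrac12\overline{U^2}+\tfrac1{3\beta}\overline{U^3}=\overline{(2\ell-2)U}+O(\beta^{-2}).
\]
On inserting $U=2\ell+w$, the terms of order one and those in $\overline{\ell w}$ cancel, leaving
$\overline w=-8/\beta+O(\beta^{-2})$. After an integration by parts, the expression for $F$ in
Eq.~\eqref{fix} reads
\[
\frac{\beta^2F}{\kappa_c}=4+4\overline w-\int_0^\infty\!ww''dt
+\frac1\beta\int_0^\infty\!\frac{UU'^2}{1-u}dt .
\]
The Laplace representation of $u$ gives $U'\le U/t$ and $|U''|\le2U/t^2$. It also ensures that $U'$ and $U''$
converge pointwise along with $U$. By Eq.~\eqref{w} and dominated convergence, the first integral is
$o(1/\beta)$ and the second tends to $8\overline\ell=8$. The sum is $4-24/\beta+o(1/\beta)$, which proves
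Eq.~\eqref{Fasy}.

Equation~\eqref{main} also covers the opposite regime. As $\beta$ decreases to zero, all conductances increase
and Eq.~\eqref{rec} gives $C\to\infty$, so that $\beta F\to1$. Restoring units,
$\sigma\simeq\pi g_0\xi\rho^2L^4/144$, which is the quadratic mean-field law \cite{Volkov}. The single function
$F$ therefore connects this law with the CP regime, for both filler shapes.

Let us finally see what these results imply for the analysis of experiments. To leading order,
Eq.~\eqref{final} gives the pre-factor of Eq.~\eqref{CP} as
\begin{equation}
\sigma_0\simeq\frac{e^{\gE}}{18\pi}\frac{g_0\xi^2}{\delta_c^3}
=\frac{e^{\gE}}{18\pi\gamma^3}\frac{g_0\xi^2L^3}{d^6}\,\phi^3 .
\end{equation}
The exponent $y$ takes its six-dimensional value $2$, although the composite is three-dimensional. It is
$\ln(\sigma/\phi^3)$, rather than $\ln\sigma$, that is asymptotically linear in $1/\phi$. The slope gives $\xi$,
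and the intercept now gives the contact conductance $g_0$ as well. For example, between $\beta=10$ and $20$ the
pre-factor in Eq.~\eqref{final} changes by $2(23/13)^2\simeq6.3$. A fit through these two points with constant
$\sigma_0$ would underestimate $\xi$ by about $15\%$.

These statements refer to the slender limit taken before $\beta\to\infty$. We have not bounded the corrections at
finite aspect-ratio, nor compared with simulations or measurements. Such corrections shift $\delta_c$, as the
fitted values of $\gamma$ in Ref.~\cite{Source} indicate, and their effect on $\sigma$ grows with $\beta$. At fixed
aspect-ratio and very large $\beta$ we expect a crossover to the three-dimensional value of $y$. For the
equilibrium fluid, the condition $z\vex<1$ was needed only for ergodicity and for the local convergence to the
tree. Onsager's theory \cite{Onsager} suggests that these hold throughout the isotropic phase, but we have not
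proved it.

In summary, we have proved that the tunneling conductivity of slender impenetrable rods is given, at any ratio
$\delta_c/\xi$, by the tree formula \eqref{main}. Its solution at large $\delta_c/\xi$ confirms the CP exponent and
replaces the fitted pre-factor by the explicit expression in Eq.~\eqref{final}. The conductivity is thereby
determined by the filler dimensions, the filler concentration, and the two parameters of a single junction.

\end{document}
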